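\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of The Tight Span Theorem\\ for The Plane With The Maximum Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K{\i}l{\i}\c{c} and Ko\c{c}ak showed that nonempty, closed, geodesically
convex sets in the $l_\infty$ plane are hyperconvex, so that a minimal
such set containing a given set $X$ is a copy of the tight span of $X$.
We give a half-page proof. The intermediate value theorem supplies a
point of the set which lies either in the intersection of the given
balls or on the diagonal ray leaving one of its corners, and in the
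latter event the corner belongs to the set.
\end{abstract}

\section{Introduction}

Hyperconvex spaces go back to Aronszajn and Panitchpakdi~\cite{aro}.
Isbell~\cite{isb}, and later Dress~\cite{dre}, found that every metric
space has a smallest hyperconvex extension, now often called its tight
span. For subsets of the Manhattan plane, Eppstein~\cite{epp} related
the tight span to the orthogonal convex hull when this hull is
connected. K{\i}l{\i}\c{c} and Ko\c{c}ak~\cite{kil}, working in the
isometric $l_\infty$ plane, then described the tight span of an
arbitrary subset (Theorem~\ref{span} below). The purpose of this note is
to give a simpler proof of their theorem.

The difficulty is to show that a closed, geodesically convex set $A$ is
hyperconvex. In~\cite{kil} this is reduced, by gluing metrics, to
retracting $A\cup\{p\}$ onto $A$ for a point $p$ of the plane. The
diagonals through $p$ bound four sectors, and the retraction is built
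separately according as $A$ meets three, two or one of them. The last
two cases require sliding a line or a wedge towards $A$, with subcases
depending on whether contact is attained. The proof of a companion
result in~\cite{kil2} has the same pattern. In any dimension, Descombes
and Pav\'on~\cite{des,dp} characterize the hyperconvex subsets of
$l_\infty$ spaces by systems of $1$-Lipschitz inequalities; the proof
in~\cite{des} uses an infinite iteration of retractions and a further
passage to the limit. There is also older work on nonexpansive retracts
and fixed point sets in general normed planes, by Karlovitz~\cite{kar}
and Gruber~\cite{gru}, which we have not consulted.

We construct no retraction onto $A$, and instead check the definition of
hyperconvexity. This permits a reduction to finitely many balls. Each
side of their intersection then comes from one particular ball, and the
center of that ball is a point of $A$ lying in just the sector where one
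is needed. For this reason there are no sectors to count and nothing to
slide. One idea is retained from~\cite[Lemmas 2 and 3]{kil}, and is
proved again here: a geodesic between adjacent sectors crosses their
common ray, and a geodesic between two points of a diagonal stays on it.

Let us fix the terminology. A metric space is \emph{hyperconvex} if
every family of closed balls $\bar B(p_i,r_i)$ in it with
$d(p_i,p_j)\leq r_i+r_j$ for all $i,j$ has a common point. It is
\emph{injective} if every nonexpansive (that is, $1$-Lipschitz) map into
it from a subspace of a metric space $M$ has a nonexpansive extension to
$M$. The \emph{tight span} $T(X)$ consists of the pointwise minimal
functions $f:X\to[0,\infty)$ with $f(p)+f(q)\geq d(p,q)$ for all
$p,q\in X$. It carries the supremum metric and contains $X$ via
$p\mapsto d(p,\cdot)$. As in~\cite{kil}, the passage from hyperconvexity
to tight spans rests on two classical facts about arbitrary metric
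spaces (see also~\cite[Sections 2 and 3]{lan}). We quote nothing else.

\begin{enumerate}
\item[i)] Hyperconvexity and injectivity are equivalent~\cite{aro}.
\item[ii)] $T(X)$ is injective, and every isometric embedding of $X$
into an injective space extends to an isometric embedding of
$T(X)$~\cite{isb}.
\end{enumerate}

\section{Tight Spans in The $l_\infty$ Plane}

We write $\R^2_\infty$ for the plane with the metric
$d((x,y),(x',y'))=\max\{|x-x'|,|y-y'|\}$, and give its subsets the
induced metric. A \emph{geodesic} is an isometric embedding of a compact
interval, possibly a single point. A set $A\subseteq\R^2_\infty$ is
\emph{geodesically convex} if any two of its points are joined by at
least one geodesic lying in $A$. Such a set is connected. The main
theorem of~\cite{kil} reads as follows.

\begin{theorem}[K{\i}l{\i}\c{c}--Ko\c{c}ak]\label{span}
Let $X\subseteq\R^2_\infty$ be nonempty. If $Y$ is minimal among the
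closed, geodesically convex subsets of $\R^2_\infty$ that contain $X$,
then $Y$ is isometric to $T(X)$.
\end{theorem}

We use two standard observations, whose proofs take a few lines each and
are given in the appendix.

\begin{lemma}\label{nec}
An injective subspace of $\R^2_\infty$ is closed and geodesically
convex.
\end{lemma}

\begin{lemma}\label{between}
Along a geodesic of $\R^2_\infty$, each of the functions $x+y$ and $x-y$
stays between its values at the two ends.
\end{lemma}

The substance of Theorem~\ref{span} is the converse of Lemma~\ref{nec}:

\begin{theorem}[K{\i}l{\i}\c{c}--Ko\c{c}ak]\label{hyper}
Every nonempty, closed, geodesically convex set $A\subseteq\R^2_\infty$
is hyperconvex.
\end{theorem}

\begin{proof}
Let points $p_i\in A$ and radii $r_i\geq0$ satisfy
$d(p_i,p_j)\leq r_i+r_j$. In the plane, the ball $\bar B(p_i,r_i)$ is a
square $I_i\times J_i$, and we must find a point of $A$ in all these
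squares. Since the sets $A\cap(I_i\times J_i)$ are compact, we may
assume that the family is finite and nonempty. The intervals $I_i$ meet
pairwise, so $I=\bigcap I_i$ is a nonempty interval, and so is
$J=\bigcap J_i$.

\smallskip
\emph{Step 1: There is a point $z=(z_1,z_2)\in A$ with
$\dist(z_1,I)=\dist(z_2,J)$.}

Some $I_i$ has left endpoint $\min I$, so some center has
$x\geq\min I$. Likewise some center has $x\leq\max I$. Being connected,
$A$ therefore contains a point with $x\in I$, and in the same way a
point with $y\in J$. The continuous function $\dist(x,I)-\dist(y,J)$ is
$\leq0$ at the first point and $\geq0$ at the second, so it vanishes at
some $z\in A$.

Let $s$ be the common distance. If $s=0$, then $z\in I\times J$ and we
are done.

\smallskip
\emph{Step 2: If $s>0$, the corner of $I\times J$ facing $z$ belongs to
$A$.}

After reflections in the axes and a translation, we have
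$\min I=\min J=0$ and $z=(-s,-s)$ (see Fig.~\ref{fig}). One of the
squares has its left side on the line $x=0$, so its radius equals the
abscissa of its center $u=(u_1,u_2)\in A$. As this square contains the
origin, $u_1\geq|u_2|$. In the same way, a square with its lower side on
$y=0$ has a center $v=(v_1,v_2)\in A$ with $v_2\geq|v_1|$.

Join $u$ to $v$ by a geodesic in $A$. We have $x+y\geq0$ at both ends,
hence all along it by Lemma~\ref{between}. Moreover $x-y\geq0$ at $u$
and $x-y\leq0$ at $v$. So the geodesic contains a point $w=(t,t)$ with
$t\geq0$. Now join $z=(-s,-s)$ to $w$ by a geodesic in $A$. By
Lemma~\ref{between} it stays on the line $x=y$, so it passes through the
corner $(0,0)\in I\times J$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\filldraw[fill=gray!25] (0,0) rectangle (2.4,1.6);
\node[right] at (2.4,1.3) {$I\times J$};
\draw[dashed] (-1.9,1.9)--(1.7,-1.7);
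\node[left] at (-1.9,1.9) {$x+y=0$};
\draw[dashed] (-1.7,-1.7)--(2.8,2.8);
\node[right] at (2.8,2.8) {$x=y$};
\draw[very thick] (3,-1.2)--(2.1,0)--(0.1,2)--(-0.6,3);
\draw[very thick] (-1.2,-1.2)--(1.05,1.05);
\fill (3,-1.2) circle (2pt) node[right] {$u$};
\fill (-0.6,3) circle (2pt) node[above] {$v$};
\fill (1.05,1.05) circle (2pt) node[right=3pt] {$w$};
\fill (-1.2,-1.2) circle (2pt) node[left=3pt] {$z$};
\fill (0,0) circle (2pt) node[left=5pt] {$(0,0)$};
\end{tikzpicture}
\caption{Step 2. The two bold geodesics lie in $A$.}\label{fig}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{span}]
By Theorem~\ref{hyper} and i), $Y$ is injective. By ii), there is an
injective subspace $Z$, isometric to $T(X)$, with
$X\subseteq Z\subseteq Y$. It is closed and geodesically convex by
Lemma~\ref{nec}, so the minimality of $Y$ gives $Z=Y$.
\end{proof}

\begin{remark}\upshape
The same two steps show that the closure $\overline A$ is hyperconvex
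whenever $A$ is nonempty, connected, and contains every segment of slope
$\pm1$ whose ends lie in $A$. For path connected $A$ this
is~\cite[Theorem 1]{kil2}, stated there in $l_1$ coordinates.

Indeed, for finitely many balls centered in $A$, only the last paragraph
of Step~2 has to be changed. Let $D$, $D'$, $D''$ be the closed rays
from the origin in the directions $(1,1)$, $(1,-1)$, $(-1,1)$. The
sector $x\geq|y|$ contains $u$ but not $z$, so $A$ meets its boundary
$D\cup D'$. Using $v$, we see that $A$ also meets $D\cup D''$. Thus $A$
meets $D$, or it meets both $D'$ and $D''$. Since $z\in A$, either
alternative puts the origin in $A$.

Now take any family of balls centered in $\overline A$ with
$d(p_i,p_j)\leq r_i+r_j$. These inequalities survive if we move the
centers into $A$ by at most $\varepsilon$ and enlarge the radii by
$\varepsilon$. Hence the compact sets
$\overline A\cap\bar B(p_i,r_i+2\varepsilon)$, over all $i$ and all
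$\varepsilon>0$, have the finite intersection property, and so have a
common point.
\end{remark}

\section{Two Examples}

Many tight spans are computed from Theorem~\ref{span}
in~\cite[Section 3]{kil}. The examples below illustrate instead where
the hypotheses enter our proof.

\begin{example}\upshape
It matters that the centers lie in $A$, and not merely that the squares
meet pairwise in $A$. The graph $A$ of $y=|x|-1$ is closed and
geodesically convex. The squares of radius $1$ about $(-1,0)$, $(1,0)$
and $(0,1)$ meet pairwise at the points $(0,-1)$, $(-1,0)$ and $(1,0)$
of $A$, yet their intersection $\{0\}\times[0,1]$ misses $A$. Here the
third center is outside $A$.
\end{example}

\begin{example}\upshape
Closedness was used only to pass to a finite family, and it is needed
there. In the convex set $A=(0,1]\times\{0\}$, take the balls of radius
$1/k$ about $(1/k,0)$ for $k=1,2,\dots$. Any finitely many of them have
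a common point in $A$, but the whole family has none.
\end{example}

\section{What about Higher Dimensions?}

Both theorems fail in $\R^3_\infty$, and in particular the plane
$L=\{x+y+z=0\}$ is not hyperconvex~\cite[Section 4]{kil}. This example
shows which part of our argument is two-dimensional.

\begin{example}\upshape
The points $(4,-2,-2)$, $(-2,4,-2)$ and $(-2,-2,4)$ of $L$ are at mutual
distance $6$. The cubes of radius $3$ about them intersect only in
$(1,1,1)\notin L$. The conclusion of Step~1 still holds, since each
coordinate of $(0,0,0)\in L$ is at distance $1$ from the corresponding
interval. It is Step~2 that fails: in space, the geodesics between the
centers can go around the ray $\{(t,t,t):t\geq1\}$ without meeting it.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{nec}]
If $Z$ is injective, its identity map extends to a nonexpansive map
$\rho:\R^2_\infty\to Z$. Then $Z$ is the fixed point set of $\rho$, so
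it is closed. For $p,q\in Z$, let $\gamma:[0,d(p,q)]\to\R^2_\infty$ be
the straight geodesic from $p$ to $q$. The path $\rho\circ\gamma$ in $Z$
is nonexpansive and has the same ends, so it is a geodesic by the
triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{between}]
Put $\sigma=x+y$ and $\tau=x-y$, so that
\[
2d(p,q)=|\sigma(p)-\sigma(q)|+|\tau(p)-\tau(q)|.
\]
A point $m$ on a geodesic from $p$ to $q$ satisfies
$d(p,m)+d(m,q)=d(p,q)$. This forces equality in the triangle inequality
for each of the two summands. So $\sigma(m)$ lies between $\sigma(p)$
and $\sigma(q)$, and likewise for $\tau$.
\end{proof}

\end{document}
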